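\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\Bm}{\mathcal{B}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\Vm}{\mathcal{V}}
\newcommand{\Wm}{\mathcal{W}}
\newcommand{\Hf}{\mathfrak{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[A curve and several differentials]{Universal Deformations of a Reduced Curve and Several Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

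\begin{abstract}
Carberry and Schmidt constructed a universal local deformation of a compact curve with one meromorphic differential, provided that the pair is locally planar. We remove this hypothesis and allow any number of differentials, all of whose periods are preserved. For one differential the base is smooth exactly when the singularities of the curve are unobstructed. For two differentials it is smooth when the local primitives embed the curve in the plane. If the primitives are only locally injective, and need at most one further function to give an embedding, then the base is a reduced complete intersection of the expected dimension. We determine its singular points and show that it is normal when there are enough poles. Examples show that these results fail with two further functions, without injectivity, or for three differentials.
\end{abstract}
\maketitle

We show that a reduced compact complex curve $X$ with meromorphic differentials $dx_1,\dots,dx_n$ has a universal local deformation in which the poles are prescribed and all periods stay constant. We ask only that the differentials have local primitives away from their poles and do not all vanish on a component of $X$. The singularities are arbitrary, residues are allowed, and the family is also universal for all nearby fibres (Theorem~\ref{main}). We then describe the base for $n=1$ and $n=2$.

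Call the \emph{corank} at a point the least number of functions which must be added to the local primitives $x_1,\dots,x_n$ to embed the germ of $X$. The main theorem of Carberry and Schmidt \cite[Theorem~5.1]{CS} treats \emph{locally planar pairs}, which means $n=1$, no residues and corank at most one. They obtain a smooth base. They also announce a sequel on \emph{locally planar triples}, the case $n=2$ with corank zero, since the spectral curve of an integrable system usually carries two differentials. Common roots of the two differentials raise the corank, and they are a recognised obstacle to a smooth deformation theory \cite{HOS}.

Let $g$ be the arithmetic genus and $\omega_X$ the sheaf of regular (Rosenlicht) differentials. Let $P$ be the common pole divisor, and let $D\ge P$ be the divisor \eqref{eq:divisors} which records how much the principal parts may vary. Our results on the base $\Tm$ are as follows.
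\begin{enumerate}
\item For $n=1$, $\Tm$ is the product of a manifold and the semi-universal bases of the singularities of $X$. Up to corank two it is smooth of dimension $2g-2+\deg P$ (Theorem~\ref{one}). In corank three it can be singular.
\item For locally planar triples, $\Tm$ is smooth and its tangent space is $H^0(X,\omega_X(D))$ (Corollary~\ref{planar}).
\item Let $n=2$, and suppose that the primitives are locally injective and the corank is at most one, except perhaps at double points. Then $\Tm$ is a reduced complete intersection of dimension $h^0(X,\omega_X(D))$, and its general fibre is locally planar. We compute its embedding dimension, which gives an exact criterion for smoothness. It is normal if $D$ has degree at least three on each component (Theorem~\ref{two}).
\end{enumerate}
In (3) the differentials may have any number of common roots, of any orders. In corank two, or without injectivity, the dimension can be larger than expected. Normality can fail when $\deg D=2$, and for $n=3$ the base can be non-reduced even for a smooth curve of corank zero. For the remaining triples we obtain the universal deformation and its tangent space, but no general formula for its dimension.

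Parts of this picture have precedents. Semi-universal deformations of a function on a curve germ were studied by Mond and van Straten \cite{MvS} and de Gregorio \cite{dG}, and the germ versions of the product decomposition and the dimension count in (1) are essentially theirs. Algebraic moduli of branched coverings with arbitrary reduced singularities, which correspond to exact differentials, appear in \cite{AK,Deo}. Two differentials with fixed periods on a smooth curve were studied by Krichever and Phong \cite{KP} and by Grushevsky and Krichever \cite{GK}. D\'eev \cite{Dee} computed the infinitesimal deformations of two holomorphic differentials on a smooth curve, common roots included. For smooth $X$, statement (2) should be regarded as known; compare also \cite{CNST}. For the real hyperelliptic spectral curves of the sinh-Gordon equation, smoothness of isoperiodic sets has been proved in the presence of one simple common root \cite{HOS} and at non-degenerate real nodes \cite{Og}. Our main contributions are the general existence theorem, statement (3), and the examples which delimit it.

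From \cite{CS} we take the idea of gluing local deformations to a trivial one along annuli. In place of plane equations we use the transition matrix of a finite covering over the annulus as the deformation parameter. We normalise it by Birkhoff factorisation and reduce to finitely many dimensions by the method of Kuranishi and Douady \cite{Dou}. The proof of (3) follows the dimension count of Arbarello and Cornalba for maps from smooth curves \cite{AC}; see also \cite[\S2]{CH}. For singular curves there is an additional difficulty: the curve can move while its normalisation and both differentials stay fixed. The corank controls this motion.

Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:patch} treats one differential. The existence theorem is proved in Section~\ref{sec:exist}. In Section~\ref{sec:inf} we describe the infinitesimal deformations of two differentials by their Whitham forms, and Section~\ref{sec:two} proves (2) and (3). The examples are collected in Section~\ref{sec:examples}.

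\section{Deformations of curves with differentials}\label{sec:def}

Base spaces may be singular and non-reduced. We write $\Sm_0$ for the germ of $\Sm$ at $0$, and shrink representatives whenever necessary. By Krull's intersection theorem, a function vanishes near a point of the special fibre if it does so modulo every power of the maximal ideal of $\Om_{\Sm,0}$. In particular the identity theorem in the variable $x$ holds for functions of $(x,s)\in\C\times\Sm_0$.

A \emph{locally exact differential} on a complex space $Y$ is a global section of $\Om_Y/\C$. Thus it is given by local primitives whose differences are locally constant on $Y$, and not merely along fibres. This is what keeps the periods constant in a family \cite[Remark~1.4]{CS}.

\begin{definition}\label{def:data}
A \emph{curve with differentials} $(X,dx_1,\dots,dx_n)$ is a compact, connected, reduced curve $X$ with a finite, possibly empty, set of smooth marked points and the following data.
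\begin{itemize}
\item[(a)] Locally exact differentials $dx_j$ on the complement $X^\circ$ of the marked points. They do not all vanish identically on any component. They are meromorphic at each marked point $p$, and the largest of their pole orders there is $M_p+1\ge1$.
\item[(b)] An integer $m_p$ with $0\le m_p\le M_p$ for each marked point $p$.
\end{itemize}
For $n=1$ we speak of a \emph{pair} $(X,dx)$, and for $n=2$ of a \emph{triple} $(X,dx,dy)$.
\end{definition}

We set
\begin{equation}\label{eq:divisors}
P=\sum_p(M_p+1)\,p,\qquad E=\sum_pm_p\,p,\qquad D=P+E,
\end{equation}
\[N_1=2g-2+\deg P,\qquad N_2=h^0(X,\omega_X(D)).\]
Hence $N_2=g-1+\deg D$ if there are marked points, and $N_2=g$ otherwise.

\begin{definition}\label{def:deformation}
A \emph{local deformation} of $(X,dx_1,\dots,dx_n)$ is a proper flat deformation $X\hookrightarrow Y\xrightarrow{\pi}\Sm_0$, with sections through the marked points and locally exact differentials $dx_{j,Y}$ on their complement which extend the $dx_j$. We require that near each marked point $p$ there is a holomorphic retraction $\rho_p$ of $Y$ onto $X$, whose fibre over $p$ is the given section, such that
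\begin{equation}\label{eq:poles}
dx_{j,Y}=\rho_p^*dx_j+dh_j,\qquad j=1,\dots,n.
\end{equation}
Here $h_j$ vanishes on $X$ and has at most a pole of order $m_p$ along the section.

An \emph{isomorphism} of deformations over $\Sm_0$ is the identity on $X$ and on $\Sm_0$, and preserves the sections and differentials. A local deformation over $\Tm_0$ is \emph{universal} if every local deformation over any $\Sm_0$ is isomorphic to its pullback under a unique map $\Sm_0\to\Tm_0$.
\end{definition}

The choice $m_p=0$ freezes all principal parts, while $m_p=M_p$ fixes only the residues and the bound on the pole orders. The definitions are invariant under invertible linear changes of the differentials. After a general such change, \emph{$dx:=dx_1$ vanishes on no component and has pole divisor $P$}. We assume this in all proofs. Let $\Sigma\subset X^\circ$ be the finite set formed by the singularities of $X$ and the roots of $dx$. At $q\in\Sigma$, flatness shows that $\Om_{Y,q}$ is a finite free module over $\Om_{\Sm,0}\{x\}$.

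\begin{lemma}\label{retraction}
Every local deformation has a unique retraction $\rho$ onto $X\setminus\Sigma$, defined near $X\setminus\Sigma$, which maps the sections to the marked points and satisfies $\rho^*dx=dx_Y$. Condition \eqref{eq:poles} holds with $\rho_p=\rho$. There is at most one isomorphism between two local deformations over the same base.
\end{lemma}

\begin{proof}
By uniqueness it suffices to construct $\rho$ locally. On $X^\circ\setminus\Sigma$ we must take $\rho=x^{-1}\circ x_Y$, where $x_Y$ is the primitive which extends the local coordinate $x$.

At a marked point write $M=M_p$ and $m=m_p$. Choose a coordinate $u$ centred at $p$ and pull it back by $\rho_p$. We have $dx_j=u^{-M-1}c_j(u)\,du$ with $c_1(0)\ne0$. For $\varphi\in\Om_{Y,p}$ vanishing on $X$, define $\rho$ by $u\circ\rho=u(1+u^{M-m}\varphi)$. Then $\rho^*dx_j-\rho_p^*dx_j=d\big(u^{-m}\Psi_j(u,\varphi)\big)$, where
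\[\Psi_j(u,\varphi)=\int_0^\varphi\frac{c_j\big(u(1+u^{M-m}\tau)\big)}{(1+u^{M-m}\tau)^{M+1}}\,d\tau .\]
Since $\partial_\varphi\Psi_1(0,0)\ne0$, we can solve $\Psi_1(u,\varphi)=u^mh_1$. This replaces each $h_j$ by $h_j-u^{-m}\Psi_j$, and in particular $h_1$ by zero. Two retractions with the required properties are related by the same formula with $m=M$. For them $\Psi_1(u,\varphi)=0$, and so $\varphi=0$.

An automorphism commutes with $\rho$ and is therefore the identity near $X\setminus\Sigma$. At $q\in\Sigma$ it is given by a matrix over $\Om_{\Sm,0}\{x\}$, which is the unit matrix by the identity theorem.
\end{proof}

For $n=1$ the integers $m_p$ therefore play no role. If there are no residues, we recover the $x$-deformations of \cite[\S1]{CS} and their isomorphisms.

\section{Patching finite coverings}\label{sec:patch}

In this section $(X,dx)$ is an arbitrary pair. For $q\in\Sigma$ let $x$ be the primitive which vanishes at $q$. For small $r>0$ there are disjoint neighbourhoods $U_q\subset X^\circ$ such that $x:U_q\to B(0,2r)$ is a finite covering, unbranched away from $q$, with $x^{-1}(0)=\{q\}$. Fix $q$ and let $d$ be the degree. The sheaf $x_*\Om_{U_q}$ is torsion free and hence free. We choose a basis $e=(e_1,\dots,e_d)$ with $e_1=1$. In this basis the multiplication is a bilinear map $\mu(x):\C^d\times\C^d\to\C^d$ depending holomorphically on $x$.

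Let $\Am=\{r/2<|x|<r\}$, and let $\Hf$ be the Banach algebra of Laurent series $\sum a_kx^k$ with finite norm $\sum|a_k|\max\big(r^k,(r/2)^k\big)$. Write $\Hf=\Hf_+\oplus\Hf_-$ for the splitting into non-negative and negative powers. For small $\gamma\in\Hf_-^{d\times d}$, the multiplication in the basis $e(1+\gamma)$ over $\Am$ is
\[\mu_\gamma(a,b)=(1+\gamma)^{-1}\mu\big((1+\gamma)a,(1+\gamma)b\big).\]
It extends over the disc exactly when its negative part $\Phi(\gamma):=(\mu_\gamma)_-$ vanishes. The map $\Phi$ is holomorphic and $\Phi(0)=0$.

A holomorphic map from a germ $\Sm_0\subset\C^k_0$ to a Banach space will mean one from $\C^k_0$, where two maps are identified if they agree modulo every power of the maximal ideal of $\Om_{\Sm,0}$. Such maps can be composed with holomorphic maps of Banach spaces. By Krull's theorem this is the usual notion for finite-dimensional targets. For the same reason, a map to $\Hf$ vanishes if and only if its Laurent coefficients do, or equivalently if and only if it gives the zero function near $\Am\times\{0\}$.

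\begin{lemma}\label{finite}
For small $r$ there is a finite-dimensional complex space $\Tm_q$ through $0$ in $\Hf_-^{d\times d}$ with the following property. A holomorphic map $\gamma:\Sm_0\to\Hf_-^{d\times d}$ with $\gamma(0)\in\Tm_q$ factors through $\Tm_q$ if and only if $\Phi(\gamma)=0$.
\end{lemma}

\begin{proof}
The derivative of $\Phi$ at $0$ is $\gamma\mapsto(\partial\gamma)_-$, where
\[(\partial\gamma)(a,b)=\mu(\gamma a,b)+\mu(a,\gamma b)-\gamma\mu(a,b).\]
Thus $\partial$ is multiplication by a holomorphic matrix $\partial(x)$. For $x\ne0$ its kernel consists of the derivations of the algebra $\C\times\dots\times\C$, and so it is zero. Some maximal minor is therefore $x^\kappa$ times a unit. For small $r$, Cramer's rule gives a holomorphic matrix $L$ on $B(0,2r)$ with $L\partial=x^\kappa\,\mathrm{id}$.

The map $\gamma\mapsto(L\Phi(\gamma))_-$ takes values in $\Hf_-^{d\times d}$, and its derivative at $0$ is $\gamma\mapsto(x^\kappa\gamma)_-$. This operator is onto and has a kernel of dimension $\kappa d^2$. By the implicit function theorem the map is a linear projection in suitable coordinates near $0$, and its zero set is a finite-dimensional manifold. Let $\Tm_q$ be the subspace of this manifold defined by the Laurent coefficients of $\Phi$. They generate a coherent ideal, because increasing sequences of coherent ideals are locally stationary. The stated property follows.
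\end{proof}

We shrink $\Tm_q$ as needed. The table $(\mu_\gamma)_+$ defines a multiplication on $\Om^d$ over $B(0,r)\times\Tm_q$. Over $\Am\times\Tm_q$ the matrix $1+\gamma$ identifies it with the constant multiplication $\mu$. By the identity theorem it is commutative and associative. Multiplication by the first basis vector is close to the identity and hence invertible, so the algebra has a unit. Its analytic spectrum $Z_q$ is a finite flat covering of $B(0,r)\times\Tm_q$, unbranched for $|x|\ge r/4$.

Set $\Tm^1=\prod_{q\in\Sigma}\Tm_q$ and let $X'$ be the complement in $X$ of the sets $\{|x|\le r/2\}\subset U_q$. As in \cite[Theorem~2.6]{CS}, we glue the pullbacks of the $Z_q$ to $X'\times\Tm^1$ over the annuli. We obtain a proper flat family $Z^1\to\Tm^1$ with special fibre $X$, and a differential $dx$ on it. The fibres are reduced, since their structure sheaves are free over the $x$-discs and generically reduced. They are connected by semi-continuity of $h^0(\Om)$.

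\begin{lemma}\label{universal one}
The family $Z^1\to\Tm^1$ is a universal local deformation of each of its fibres $(Z^1_t,dx)$.
\end{lemma}

\begin{proof}
Let $Y\to\Sm_0$ be a deformation of $(Z^1_t,dx)$. Fix $q$ and let $\gamma_t\in\Tm_q$ be the corresponding component of $t$. The matrix $1+\gamma_t$ is holomorphic and invertible for all $|x|>r/2$. Thus $Z^1_t$ contains a covering of $B(0,2r)$ with a distinguished basis, which equals $e(1+\gamma_t)$ for $|x|>r/2$.

The primitive $x$ extends uniquely to a primitive of $dx_Y$ near this covering. It presents an open part of $Y$ as a finite flat covering of $B(0,3r/2)\times\Sm$. By Cartan's Theorem~B the distinguished basis extends to this covering. Outside the sets $\{|x|\le r/3\}$, the retraction $\rho$ identifies $Y$ with a product. Over $\Am$ the extended basis is then $e(1+\gamma_t)G(x,s)$, where $G(x,0)=1$ and $G$ is holomorphic for $r/3<|x|<3r/2$. Extending $G$ from $\Sm$ to an ambient manifold, we see that it defines a holomorphic map $\Sm_0\to\Hf^{d\times d}$.

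By the inverse function theorem, $(\gamma,H)\mapsto(1+\gamma)H$ maps a neighbourhood of $(0,1)$ in $\Hf_-^{d\times d}\times\Hf_+^{d\times d}$ biholomorphically onto a neighbourhood of $1$. Hence
\[(1+\gamma_t)G(s)=(1+\gamma(s))H(s),\qquad\gamma(0)=\gamma_t,\quad H(0)=1.\]
Multiplying the extended basis by $H^{-1}$ gives a basis over $B(0,r)\times\Sm$ which equals $e(1+\gamma(s))$ over $\Am$. So $\mu_{\gamma(s)}$ extends over the disc. By Lemma~\ref{finite}, $\gamma$ maps to $\Tm_q$. These bases, together with $\rho$, identify $Y$ with the pullback of $Z^1$.

Suppose that two maps $\Sm_0\to\Tm^1_t$, with components $\gamma$ and $\gamma'$, give isomorphic deformations. The isomorphism commutes with $\rho$, so $(1+\gamma')^{-1}(1+\gamma)$ extends holomorphically over the disc. This matrix also lies in $1+\Hf_-^{d\times d}$. Therefore it equals $1$, and $\gamma=\gamma'$.
\end{proof}

Let $\Bm_q$ be the base of the semi-universal deformation of the germ $X_q$, and $\Theta_q$ the module of derivations of $\Om_{X,q}$. We use two standard results. A formally versal deformation of an isolated singularity is the product of the semi-universal one with a smooth germ \cite[\S II.1.3]{GLS}. For a reduced curve germ in $\C^3$, the base $\Bm_q$ and the general fibre over it are smooth \cite{Sch}.

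\begin{theorem}\label{one}
For every pair $(X,dx)$,
\[\Tm^1_0\simeq\C^k_0\times\prod_{q\in\Sigma}\Bm_q,\qquad k=\sum_{q\in\Sigma}\dim\Om_{X,q}/\Theta_q(x).\]
So $\Tm^1_0$ is smooth if and only if all $\Bm_q$ are. Every component of $\Tm^1_0$ with smooth general fibre has dimension $N_1$. If all singularities of $X$ embed in $\C^3$, then $\Tm^1_0$ is smooth of dimension $N_1$ and its general fibre is smooth.
\end{theorem}

\begin{proof}
Over an Artinian base, a deformation of the germ $(X_q,x)$ is canonically trivial away from $q$ and extends uniquely to $U_q$. The preceding proof treats each $q$ separately, so $\Tm_q$ is universal for such deformations. Whenever a deformation of $X_q$ is extended to a larger Artinian base, the function $x$ extends with it. Hence $Z_q\to\Tm_q$ is a formally versal deformation of $X_q$, and $\Tm_q$ is the product of $\Bm_q$ with a smooth germ. The tangent space of this smooth germ consists of the deformations $x+\epsilon h$ on the trivial family, up to isomorphism. These form $\Om_{X,q}/\Theta_q(x)$.

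If $X$ is smooth, then $k$ is the number of roots of $dx$, which is $N_1$. By Lemma~\ref{universal one} this applies at every point of $\Tm^1$ with smooth fibre. The remaining assertions follow.
\end{proof}

In particular the three coordinate axes in $\C^3$, the example excluded in \cite[\S2]{CS}, give a smooth base.

\section{Existence of a universal deformation}\label{sec:exist}

\begin{theorem}\label{main}
Every curve with differentials $(X,dx_1,\dots,dx_n)$ has a universal local deformation. It has a representative $Z\to\Tm$ which is a universal local deformation of each of its fibres.
\end{theorem}

\begin{proof}
For $n=1$ this is Lemma~\ref{universal one}. Let $n=2$ and $dy=dx_2$, and take the $U_q$ so small that $dy$ has a primitive $y$ on each. Choose $I\ge1$ distinct points $o_1,\dots,o_I\in X^\circ\setminus\bigcup U_q$ whose sum $F$ satisfies $H^1(X,\Om(E+F))=0$. We regard $E$ and $F$ as constant divisors in $X'\times\Tm^1\subset Z^1$, and put $\mathcal L=\Om_{Z^1}(E+F)$. Take $\Tm^1$ small and Stein. By Grauert's base change theorem \cite[Chapter~III]{BS}, $H^1(Z^1,\mathcal L)=0$, and $\pi_*\mathcal L$ is free and commutes with every base change. Let $\psi_1,\dots,\psi_J$ be a basis. Then
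\begin{equation}\label{eq:rank}
J=\deg E+I+1-g.
\end{equation}

We first extend $dy$ to $Z^1$, allowing simple poles of the primitives along $F$. On $X'\times\Tm^1$ we pull $dy$ back from $X'$. On $Z_q$ we extend $y$ by keeping its coefficients in the basis. Over the annuli the two primitives differ by a function which vanishes on $X$. Since $H^1(Z^1,\mathcal L)=0$, this function is the difference of sections of $\mathcal L$ on the two open sets. Their restrictions to $X$ agree, and so come from a global section of $\mathcal L$. After subtracting it, both sections vanish on $X$. Correcting the primitives by these sections gives the desired extension $d\hat y$.

On $Z^1\times\C^J$ consider the differential with local primitives
\[y_\tau=\hat y+\tau_1\psi_1+\dots+\tau_J\psi_J,\]
and let $\res_i(t,\tau)$ be the residue of $y_\tau\,dx$ at $o_i$. Define the complex subspace
\begin{equation}\label{eq:base}
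\Tm=\{\res_1=\dots=\res_I=0\}\subset\Tm^1\times\C^J,
\end{equation}
and let $Z$ be the pullback of $Z^1$ to $\Tm$. On $Z$ the $y_\tau$ have no poles along $F$. Hence $Z\to\Tm$ is a deformation of each of its fibres in the sense of Definition~\ref{def:deformation}.

Let $(Y,dx_Y,dy_Y)$ be a deformation of the fibre over $(t,\tau)$. By Lemmas~\ref{universal one} and~\ref{retraction}, $(Y,dx_Y)$ is identified in a unique way with the pullback of $Z^1$ under a unique map $\phi:\Sm_0\to\Tm^1_t$. The differentials $dy_Y$ and $dy_\tau$ agree on the special fibre. The differences of their local primitives, normalised to vanish on that fibre, therefore glue to a global function. By Lemma~\ref{retraction} it is a section of the pullback of $\mathcal L$. So it equals $\sum_k(\tau_k(s)-\tau_k)\psi_k$ for unique $\tau_k(s)\in\Om_{\Sm,0}$ with $\tau_k(0)=\tau_k$. As $dy_Y$ has no poles along $F$, the map $s\mapsto(\phi(s),\tau(s))$ factors through $\Tm$. It is the unique map which induces $Y$.

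For $n>2$, Lemma~\ref{retraction} shows that the conditions on $dx_2,\dots,dx_n$ are independent once $(Y,dx_Y)$ is given. We take the fibre product over $\Tm^1$ of the $n-1$ spaces \eqref{eq:base}.
\end{proof}

\begin{remark}
The differentials cannot in general be allowed to vanish on a component. Take a smooth pair $(C,dx)$ and blow up $C\times\C$ at a point $(q,0)$ where $x$ is a local coordinate. This deforms $C\cup\mathbb P^1$, with local equation $xw=s$, and $dx=0$ on $\mathbb P^1$. The pullbacks under $s=s_1$ and $s=s_1(1+s_2)$ are isomorphic deformations. A unique classifying map would satisfy $\phi(s_1)=\phi(s_1(1+s_2))$ and so be constant. But the deformation is not trivial.
\end{remark}

\begin{remark}
Let a finite group act on $X$, preserving the $m_p$ and transforming $(dx_1,\dots,dx_n)$ by a linear representation. The hyperelliptic involution of \cite[\S6]{CS} is an example. Twisting deformations by group elements gives an action on $\Tm_0$. Since isomorphisms are unique, the group extends fibrewise to a deformation exactly when the classifying map is invariant. The fixed subspace of $\Tm_0$ is therefore universal for symmetric deformations, and it is smooth whenever $\Tm_0$ is. Likewise, an anti-holomorphic involution $\eta$ which preserves the $m_p$ and satisfies $\eta^*dx_j=\overline{dx_j}$ extends to $Z\to\Tm_0$, because the conjugate family is again universal.
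\end{remark}

\section{Infinitesimal deformations}\label{sec:inf}

From now on $(X,dx,dy)$ is a triple and $\Tm$ is the space \eqref{eq:base}. The Zariski tangent space $T_0\Tm$ is the set of isomorphism classes of deformations over $\C[\epsilon]/\langle\epsilon^2\rangle$. For such a deformation, $dy_Y=\rho^*dy+d(\epsilon y')$ with a unique section $y'$ of $\Om(E)$ on $X\setminus\Sigma$. Its \emph{Whitham form} is $W=y'dx$. If $\dot x$ and $\dot y$ are the variations of the primitives in an arbitrary local trivialisation, then
\[W=\dot y\,dx-\dot x\,dy .\]
The same definition applies to deformations of a germ $(X_q,x,y)$. Let $\Wm_q$ be the set of their Whitham forms.

\begin{lemma}\label{whitham}
We have $\Wm_q\subset\omega_{X,q}$, so that $W$ maps $T_0\Tm$ to $H^0(X,\omega_X(D))$. If $X_q$ is a plane germ $\{f(z,w)=0\}$, then $\Wm_q=\mathfrak j\,\omega_{X,q}$, where $\mathfrak j$ is generated by the $2\times2$ minors of the Jacobian matrix of $(f,x,y)$.
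\end{lemma}

\begin{proof}
Let $M+\epsilon M'$ be the matrix of multiplication by $y_Y$ in a basis of $\Om_{Y,q}$ over $\C\{x\}[\epsilon]$. Let $M_h$ be the matrix of $h\in\Om_{X,q}$. Near a point $x\ne0$ we diagonalise $M+\epsilon M'$ along the sheets of the covering. In the resulting frame at $\epsilon=0$, the matrices $M$ and $M_h$ are diagonal, and $M'$ is the diagonal matrix of the values of $y'$ plus a commutator with $M$. Hence the sum of $hy'$ over the sheets is $\tr(M_hM')$, which is holomorphic at $x=0$. This holds for every $h$. So $y'$ is meromorphic and the residues of $hW$ on the branches sum to zero, which means that $W\in\omega_{X,q}$.

A deformation of a plane germ and its two functions is given by arbitrary variations $\dot f,\dot x,\dot y\in\C\{z,w\}$. Away from $q$ let $\xi$ be the vector field along $X$ with $\dot f+\xi f=\dot x+\xi x=0$. Then $y'=\dot y+\xi y$. Since $dx=(f_zx_w-f_wx_z)\,dw/f_z$ on $X$, we obtain
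\[W=\det\begin{pmatrix}\dot f&f_z&f_w\\ \dot x&x_z&x_w\\ \dot y&y_z&y_w\end{pmatrix}\frac{dw}{f_z}.\]
Finally, $dw/f_z$ generates $\omega_{X,q}$ (in general linear coordinates $z,w$).
\end{proof}

Thus $\Wm_q=\omega_{X,q}$ if $(x,y)$ embeds $X_q$, and $\Wm_q=\Om_{X,q}dx+\Om_{X,q}dy$ at a smooth point. The next proof shows that $\Wm_q$ is always a linear subspace of finite codimension. We define the \emph{superabundance} of the triple as
\[\nu=\dim\coker\Big(H^0(X,\omega_X(D))\to\bigoplus_{q\in\Sigma}\omega_{X,q}/\Wm_q\Big).\]
If $X$ is smooth and $R$ is the divisor of common roots of $dx$ and $dy$, then Serre duality gives
\begin{equation}\label{eq:nu}
\nu=h^0(X,\Om(R-D))-h^0(X,\Om(-D)).
\end{equation}

\begin{theorem}\label{tangent}
For every triple,
\[\dim T_0\Tm=N_2+\nu+(\dim T_0\Tm^1-N_1).\]
If $(x,y)$ embeds every germ of $X^\circ$, then $W:T_0\Tm\to H^0(X,\omega_X(D))$ is an isomorphism.
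\end{theorem}

\begin{proof}
The space $Q=\bigoplus_{q\in\Sigma}\omega_{X,q}/\Om_{X,q}dx$ has dimension $\chi(\omega_X(P))-\chi(\Om_X)=N_1$. Extend $y$ to each $Z_q$. Taking Whitham forms defines a linear map $\theta:T_0\Tm^1\to Q$. The other extensions of $y$ to a given infinitesimal deformation of $(X_q,x)$ are obtained by adding $\epsilon h$ with $h\in\Om_{X,q}$, and this adds $h\,dx$ to the Whitham form. So the image of $\theta$ is $\bigoplus_q\Wm_q/\Om_{X,q}dx$.

Now fix $v\in T_0\Tm^1$. An extension of $dy$ over $X\setminus\Sigma$ is the same as a section $\alpha=y'dx$ of $\omega_X(D)$ on that set. By the above, it extends over $\Sigma$ exactly when $\alpha$ is regular there and has class $\theta(v)$ in $Q$. Therefore $T_0\Tm$ is the kernel of
\[T_0\Tm^1\oplus H^0(X,\omega_X(D))\to Q,\qquad(v,\alpha)\mapsto\theta(v)-[\alpha].\]
The cokernel has dimension $\nu$, which gives the formula. If $(x,y)$ is a local embedding, then $\theta$ is onto by Lemma~\ref{whitham} and hence bijective by Theorem~\ref{one}. So $\alpha$ is arbitrary and determines $v$.
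\end{proof}

\section{Deformations of curves with two differentials}\label{sec:two}

\begin{definition}
A triple is \emph{locally planar} if $(x,y)$ embeds every germ of $X^\circ$ in $\C^2$. It is \emph{tame} if the following hold at each $q\in X^\circ$.
\begin{itemize}
\item[(a)] The map $(x,y)$ is injective on a neighbourhood of $q$.
\item[(b)] Either $(x,y,b)$ embeds $X_q$ in $\C^3$ for some $b\in\Om_{X,q}$, or $X_q$ is a double point $w^2=b^k$.
\end{itemize}
\end{definition}

Condition (b) holds for every $dy$ if $(X,dx)$ is a locally planar pair in the sense of \cite{CS}, and in particular if $X$ is smooth. It also holds on every hyperelliptic curve.

\begin{remark}\label{injective}
Condition (a) excludes only pullbacks, in the following sense. Let $X$ be irreducible and $dx,dy$ linearly independent, and put $f=dy/dx$. If (a) fails, then some biholomorphism between two disjoint open sets preserves $dx$ and $dy$, and hence also $f$ and $df/dx$. These two functions then generate a proper subfield of the function field. Both $dx=df/(df/dx)$ and $dy=f\,dx$ are pulled back from the corresponding curve, under a map of degree at least two.
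\end{remark}

\begin{theorem}\label{two}
Let $(X,dx,dy)$ be a tame triple and let $Z\to\Tm$ be a sufficiently small representative of its universal deformation.
\begin{enumerate}
\item[(i)] $\Tm$ is a reduced complete intersection of dimension $N_2=h^0(X,\omega_X(D))$. Its embedding dimension at $0$ is $N_2+\nu$, so it is smooth there if and only if $\nu=0$.
\item[(ii)] The fibres over a dense subset of $\Tm$ are locally planar. If every component of $X$ has a marked point, then over a dense subset they are smooth and the differentials have no common root.
\item[(iii)] If $D$ has degree at least three on every component of $X$, then $\Tm$ is normal.
\end{enumerate}
\end{theorem}

We prove this by comparing a lower and an upper bound for the dimension.

\begin{lemma}\label{lower}
Suppose that all singularities of $X$ embed in $\C^3$. Then $\Tm$ is defined in a manifold of dimension $N_1+J$ by $N_1+J-N_2$ equations, and $\dim T_0\Tm=N_2+\nu$. In particular every component of $\Tm$ has dimension at least $N_2$.
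\end{lemma}

\begin{proof}
By Theorem~\ref{one}, $\Tm^1$ is a manifold of dimension $N_1$, so Theorem~\ref{tangent} gives $\dim T_0\Tm$. By \eqref{eq:rank} we have $N_1+J-I=g-1+\deg D$. This proves the lemma if there are marked points.

If there are none, then $N_2=g$, and it suffices to show that $\sum_i\res_i=0$ on $\Tm^1\times\C^J$. The constant differences of the local primitives of $dx$ and $d\hat y$ define two classes in $H^1(Z^1,\C)$. The group $H^2(X,\C)$ equals that of the normalisation, where both differentials are holomorphic. So the cup product of the two classes vanishes on $X$. It therefore vanishes on a neighbourhood of $X$, and hence on all nearby fibres. On a smooth fibre, Riemann's bilinear relation identifies this cup product with $\pm2\pi i\sum_i\res_i$. Smooth fibres are dense, so the sum vanishes identically.
\end{proof}

Together with Theorem~\ref{tangent}, this already settles the case of corank zero.

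\begin{corollary}\label{planar}
The universal deformation of a locally planar triple has a smooth base, and the Whitham form identifies its tangent space with $H^0(X,\omega_X(D))$.\qed
\end{corollary}

Tameness passes to nearby fibres. For (b), the corank is upper semi-continuous, and a double point deforms to double or smooth points. For (a), let $y_1,\dots,y_d$ be the values of $y$ on the sheets of $Z_q$, and put
\[\Delta(x,t)=\prod_{i<j}(y_i-y_j)^2,\qquad t\in\Tm.\]
This function is holomorphic, as it is the discriminant of the characteristic polynomial of $y$. Condition (a) at $q$ says that $\Delta(\cdot,0)\not\equiv0$. Then $\Delta(\cdot,t)\not\equiv0$ for small $t$, which gives (a) on the fibre $Z_t$.

For a fibre $Z_t$ we write $\tilde Z_t$ for the normalisation, $c$ for the number of components, and $c_0$ for the number of components without marked points. At a singular point $q$ of $Z_t$ let $\beta_q$ be the number of branches, and let $\delta_q$ be the codimension of the local ring in its normalisation.

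\begin{lemma}\label{upper}
Let the triple be tame and let $\Vm\subset\Tm$ be an irreducible analytic subset. For $t$ in a dense subset of the smooth locus of $\Vm$ the following hold.
\begin{enumerate}
\item[(i)] $W(T_t\Vm)\subset H^0(\tilde Z_t,\omega(D))$. Let $q$ be an unmarked point of $Z_t$ with preimages $q_1,\dots,q_\beta$ in $\tilde Z_t$. For $\alpha\in W(T_t\Vm)$, the vector $(\alpha(q_j))_j$ is a linear combination of $(dx(q_j))_j$ and $(dy(q_j))_j$.
\item[(ii)] If $\lambda$ is the codimension of $W(T_t\Vm)$ in $H^0(\tilde Z_t,\omega(D))$, then
\begin{equation}\label{eq:upper}
\dim\Vm\le g-1+\deg D+c_0-\lambda-\sum_{q\in\operatorname{Sing}Z_t}\max(1,\beta_q-1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of $t$.} A dense open subset of $\Vm$ is covered by smooth balls on which the distinct branch values of each covering $Z_q$ are holomorphic functions of $t$. We replace $\Vm$ by a small such ball. Let $a(t)$ be a branch value. The covering is unbranched for small $x-a(t)\ne0$, and so its components there are parametrised by $(z,t)$ with $x=a(t)+z^k$. We call them branches. For each $t$ they normalise $Z_t$. By Riemann's extension theorem, holomorphic functions on $Z|_\Vm$ are holomorphic in $(z,t)$. Consider the following countably many conditions on $t$:
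\begin{itemize}
\item two given branches pass through the same point of $Z_t$ at $z=0$;
\item on a given branch, all functions on $Z_t$ have zero derivative at $z=0$;
\item the \emph{monomial} which equals $z^j$ on a given branch and $0$ on the others is holomorphic on $Z_t$;
\item $\Delta(\cdot,t)$ vanishes at $a(t)$ to at least a given order.
\end{itemize}
Each defines an analytic subset of $\Vm$. The first two can be tested on $x$ and a basis of the covering. The third says that the coefficients of the monomial in this basis have no negative powers of $x-a(t)$. By Baire's theorem there is a dense set of points $t$ such that each of these conditions which holds at $t$ holds on all of $\Vm$. We fix such a point.

\emph{Proof of (i).} Let $v\in T_t\Vm$, and denote by a dot the derivative along $v$ at fixed $z$. On each branch $W(v)=\dot y\,dx-\dot a\,dy$ is holomorphic. The branches through $q$ stay joined along $\Vm$, so $\dot y$ has the same value at all $q_j$. This proves (i) over the branch values. At the other unmarked points $dx\ne0$ and there is nothing to prove.

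\emph{Proof of (ii).} We bound the kernel of $W$ on $T_t\Vm$. If $W(v)=0$, then the $y_i$ have derivative zero along $v$ at fixed $x$, and so does $\Delta$. Near $(a(t),t)$ the function $\Delta$ is $(x-a)^\ell$ times a unit. Here $\ell\ge1$, because two sheets meet over $a$. Differentiating gives $\dot a=0$. Hence $\dot x=\dot y=0$ on all branches.

Let $q$ be a singular point of $Z_t$, with local ring $A$. Let $\tilde A$ be its normalisation and $\tilde{\mathfrak m}\subset\tilde A$ the ideal of functions which vanish at all $q_j$. Put
\[A^+=\C+\tilde{\mathfrak m}\quad\text{if }\beta_q\ge2,\qquad A^+=\C+\tilde{\mathfrak m}^2\quad\text{if }\beta_q=1.\]
Then $\dim A^+/A=\delta_q-\max(1,\beta_q-1)$. The analytic algebra $A$ is generated by $x$, $y$, the function $b$ from condition (b), and finitely many monomials which lie in $A$. Indeed, at a double point $w$ lies in the conductor, and the conductor is generated over $\C\{x\}$ by monomials. These monomials are holomorphic on $Z|_\Vm$, by the choice of $t$. Extend $b$ to $Z|_\Vm$ as well. Then every function $h$ on $Z|_\Vm$ near $q$ is a power series in these generators and in coordinates on $\Vm$.

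The first two conditions in the list show that $\dot b\in A^+$. We claim that the linear map
\[\ker\big(W|_{T_t\Vm}\big)\to\bigoplus_{q\in\operatorname{Sing}Z_t}A^+/A,\qquad v\mapsto(\dot b)_q,\]
is injective. Suppose that $\dot b\in A$ at every singular point. The other generators have derivative zero, so the chain rule gives $\dot h\in A$ for every $h$. At smooth points over the branch values this holds trivially. Thus $h\mapsto h|_{Z_t}+\epsilon\dot h$ trivialises the infinitesimal deformation of each of these germs, and preserves $x$ and $y$. These trivialisations glue with the one given by $\rho$, which preserves $dy$ because $W(v)=0$. So $v$ induces the trivial deformation of $Z_t$. By universality at $t$ we get $v=0$, which proves the claim.

By Riemann--Roch, $h^0(\tilde Z_t,\omega(D))=g-1+\deg D+c_0-\sum_q\delta_q$. Adding the dimensions of the image and the kernel of $W$ gives \eqref{eq:upper}.
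\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
We begin with a consequence of Lemma~\ref{upper}(i).
\begin{itemize}
\item[$(*)$] If $\lambda=0$, and sections of $\omega(D)$ on $\tilde Z_t$ take arbitrary values at $q_1,\dots,q_\beta$, then $(x,y)$ embeds $Z_t$ at $q$.
\end{itemize}
Indeed, the $\beta$ vectors $(dx,dy)(q_j)\in\C^2$ must then be linearly independent. So either $\beta=1$ and the branch is immersed, or $\beta=2$ and the images of the branches are smooth and transversal. In both cases $x$ and $y$ generate $\C+\tilde{\mathfrak m}$, which contains the local ring.

Let $\Vm$ be a component of $\Tm$ and let $t$ be as in Lemma~\ref{upper}. If there are marked points then $c_0\le c-1$, and otherwise $c_0=c$. In both cases $g-1+\deg D+c_0\le N_2+c-1$. Consider the connected graph whose vertices are the components and singular points of $Z_t$ and whose edges are the branches at the singular points. It shows that $c-1\le\sum_q(\beta_q-1)$, with equality only if the graph is a tree. Thus \eqref{eq:upper} gives $\dim\Vm\le N_2$. Lemma~\ref{lower} gives the opposite inequality. We conclude that $\dim\Vm=N_2$, that $\lambda=0$, and that the graph is a tree. In particular the branches at any singular point lie on different components.

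On each component of $\tilde Z_t$, the differential $dx$ is non-zero with pole divisor $P$. By the residue theorem, either $\deg D\ge2$ on that component, or $D=0$ there and the genus is positive. In both cases $\omega(D)$ has no base points. So $(*)$ applies at every unmarked point and $Z_t$ is locally planar. By Corollary~\ref{planar}, $\Tm$ is smooth at $t$. Lemma~\ref{lower} now shows that $\Tm$ is a complete intersection. It is generically reduced and hence reduced. This proves (i) and the first part of (ii).

The connected components of $X'$ correspond to the irreducible components of $X$, and every component of $Z_t$ contains one of them. So the hypotheses in (ii) and (iii) pass to all fibres. Under either of them $c_0=0$, and for every irreducible $\Vm\subset\Tm$ the inequality \eqref{eq:upper} reads
\begin{equation}\label{eq:codim}
\operatorname{codim}\Vm\ge\lambda+\sum_{q\in\operatorname{Sing}Z_t}\max(1,\beta_q-1).
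\end{equation}
In codimension zero $Z_t$ is therefore smooth, which completes (ii).

For (iii), Serre's criterion reduces us to showing that $\Tm$ is smooth at a general point $t$ of any $\Vm$ of codimension one. Now $\omega(D)$ is very ample on $\tilde Z_t$. If $Z_t$ is singular, then \eqref{eq:codim} gives $\lambda=0$ and $\beta_q\le2$. So $Z_t$ is locally planar by $(*)$. If $Z_t$ is smooth, then all Whitham forms vanish on the divisor $R$ of common roots. Very ampleness and $\lambda\le1$ force $\deg R\le1$, and so the superabundance of $Z_t$ is zero by \eqref{eq:nu}. In both cases $\Tm$ is smooth at $t$, by (i) applied to $Z_t$.
\end{proof}

\section{Singular base spaces}\label{sec:examples}

We finally show that the hypotheses of Theorems~\ref{one} and~\ref{two} are needed. Unless stated otherwise, all $m_p$ are zero.

\begin{example}[One differential, corank three]
Let $X$ be the closure in $\mathbb P^4$ of the four coordinate axes, and $x$ the sum of the affine coordinates. The semi-universal base of the singular point has dimension $5$ and embedding dimension $8$ \cite{St}. By Theorem~\ref{one}, the base $\Tm^1$ is singular.
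\end{example}

\begin{example}[Common roots]
Let $X$ be a smooth curve $w^2=a(z)$ with $\deg a=2g+1\ge5$, marked at infinity. Let $c(z)$ be a polynomial of degree $k\in\{g-1,g\}$, and put $dy=c(z)\,dz/w$ and $dx=z\,dy$. The functions $dx/dy=z$ and $dz/dy=w/c$ generate the function field, so the triple is tame by Remark~\ref{injective}. We have $D=(2k-2g+4)\infty$ and $R\sim2k\infty$. By \eqref{eq:nu},
\[\nu=h^0\big(X,\Om((2g-4)\infty)\big)=g-1.\]
For $k=g$ the base is thus a normal complete intersection of dimension $g+3$ and embedding dimension $2g+2$.

For $g=2$ and $k=1$ we have $\deg D=2$, and the base is singular of dimension three. The primitives $(x+s_1,y+s_2)$ on $X\times\C^2$ define a deformation with the independent Whitham forms $-dy$ and $dx$. Its classifying map is an immersion. All its fibres are isomorphic to the given triple, so the image consists of singular points of $\Tm$. Hence $\Tm$ is singular in codimension one and is not normal.
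\end{example}

\begin{example}[Without local injectivity]
Let $X$ be a smooth hyperelliptic curve of genus $g\ge4$, let $x$ be a function of degree two with simple poles, and put $y=x^2$. Then $\deg D=6$ and $N_2=g+5$. Moving the $2g+2$ branch values of $x$ gives a deformation. The branch values are constant wherever the deformation is trivial, so the classifying map has a zero-dimensional fibre over $0$. Therefore $\dim\Tm\ge2g+2>N_2$.
\end{example}

\begin{example}[Two differentials, corank two]
Let $k\ge15$ and $\beta=\binom{k+2}{2}$. Let $\tilde X$ be the smooth compact model of $x^k=y^\beta-1$, marked at its $\gcd(k,\beta)$ points at infinity, and let $\tilde g$ be its genus. Then $\deg D=\beta+\gcd(k,\beta)$, and the Riemann--Hurwitz formula for $y$ gives
\[\tilde g-1+\deg D\le\tfrac12\beta(k+1).\]
The function $x$ is a local coordinate at each of its roots $q_1,\dots,q_\beta$, and there $y-y(q_j)=\beta^{-1}y(q_j)x^k+\cdots$. Write $\tilde A=\prod_j\Om_{\tilde X,q_j}=\C\{x\}^\beta$.

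Choose $b,c\in x\tilde A$ whose components are polynomials of degree less than $k$, such that the $\beta$ points $(b_j'(0),c_j'(0))\in\C^2$ lie on no curve of degree $k$. These choices form a non-empty open subset $\Sm$ of a vector space of dimension $2\beta(k-1)$. Let $A\subset\tilde A$ be the analytic algebra generated by $x,b,c$. The monomials of degree $k$ in these functions generate $x^k\tilde A$ over $\C\{x\}$. Those of lower degree form a basis of $A/x^k\tilde A$, which thus has dimension $\binom{k+2}3=k\beta/3$.

Join $q_1,\dots,q_\beta$ to a single point with local ring $A$. We obtain a curve $X$ with one space curve singularity, and $g=\tilde g+2k\beta/3$. The primitive of $dy$ which vanishes at all $q_j$ lies in $x^k\tilde A\subset A$. Its leading coefficients on the branches are distinct. So $(X,dx,dy)$ is a locally injective triple of corank two, and
\[N_2\le\tfrac76k\beta+\tfrac12\beta .\]
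Varying $(b,c)\in\Sm$ gives a deformation of this triple. A trivialisation must commute with $\rho$ and so induce the identity on $\tilde X$. On the fibre of the classifying map over $0$, both $b$ and $c$ therefore lie in the original algebra $A$. That fibre has dimension at most $2(k\beta/3-1)$, and so
\[\dim\Tm\ge\tfrac43k\beta-2\beta+2>N_2.\]
\end{example}

\begin{example}[Three or more differentials]
Let $X\subset\mathbb P^n$ be a smooth connected curve which is transversal to the hyperplane at infinity. Let $x_1,\dots,x_n$ be the affine coordinates, and take $m_p=M_p=1$. In any deformation the $x_j$ extend uniquely to global primitives with at most simple poles along the sections, and $(1:x_1:\dots:x_n)$ embeds the family in $\mathbb P^n\times\Sm_0$. Conversely, every embedded deformation gives a deformation of $(X,dx_1,\dots,dx_n)$. So $\Tm_0$ is the germ of the Hilbert scheme at $X$. For $n=3$ it can be non-reduced, by Mumford's curves of degree $14$ and genus $24$ \cite{Mu}. As $n$ varies, every singularity of finite type over $\mathbb Z$ occurs up to smooth factors \cite{Va}.
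\end{example}

\end{document}
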